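\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\declass}{\mathtt{declass}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\title{Declassification Policy for the Comparison of Cost Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of regular cost functions decides whether a function $f$ computed by a counter automaton is bounded in terms of another one $g$, but it does not say how large the bound has to be. We determine this bound up to a constant factor. Suppose that each of $f$ and $g$ is computed by a B-automaton, with any number of counters, or by a max-plus automaton. Then the supremum of $1+f$ over the words where $g\le n$ is either infinite for large $n$ or $\Theta(n^\alpha)$ for a rational $\alpha$, and an algorithm finds the case and the exponent. In particular, the big-O problem is decidable for these automata. More generally, the orders of magnitude that finitely many of them can reach together are described by a computable semilinear cone. One step of the proof resembles the combination of \emph{declassification} and \emph{aperiodicity} that Hainry, Kapron, Marion and P\'echoux introduced for imperative programs.
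\end{abstract}

\section{Introduction}

\subsubsection*{Motivations.}
\emph{Cost automata} attach a number to each word by counting along runs. A \emph{distance} (or min-plus) automaton returns the least weight of an accepting run, and a \emph{max-plus} automaton returns the greatest. A \emph{B-automaton} has several counters, which can also be reset, and returns the least bound within which some accepting run keeps all of them. These models are used to decide star height~\cite{K05} and to bound the running time of programs~\cite{CDZ14}.

Comparing two such automata exactly is undecidable~\cite{K94}. The theory of regular cost functions~\cite{C09,C13} regains decidability by asking only for \emph{domination}: is $f$ bounded by some function of $g$? This relaxation identifies $n$ with $n^2$, and the constructions of the theory do change values polynomially. The information they discard is the best \emph{correction function}
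\[
\corr_{f,g}(n)\triangleq\sup\{1+f(w)\mid g(w)\le n\},
\]
which is what a complexity analysis needs.

Three special cases have been solved, by three different arguments. Between two distance automata, domination implies a linear correction~\cite{CD13}. If $f$ is the length and $g$ is a max-plus automaton, a finite correction is $\Theta(n^\alpha)$ for a computable rational $\alpha$~\cite{CDZ14}. Between two max-plus automata, one can decide whether the correction is $O(n)$, which is the \emph{big-O problem}~\cite{DPT25}. To our knowledge, the general question has remained open. We know of no earlier procedure for the big-O problem on B-automata, or for the exponent between two max-plus automata.

The difficulty is that a word witnessing a large correction may be irregular at many scales. One would like to remove its repetitions, but exact counter values need not repeat. Rounded values do repeat, but every cut made on their evidence can lose a constant factor, and these losses multiply.

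Hainry, Kapron, Marion and P\'echoux~\cite{HKMP24} handle a similar tension in the complexity analysis of programs. Their type system keeps growing data away from loop guards, except through a \texttt{declass} operator that releases a length capped by a trusted bound. The released values range over a small set. An \emph{aperiodicity} condition forbids a guard to see the same state twice, so the size of this set bounds the number of iterations. One step of our proof resembles this idea, and we borrow its terminology.

\subsubsection*{Contributions.}
We express a lower bound on a cost as a \emph{policy}: every flow from a source to a target must be expensive. The only information released about a policy is the distance from the sources, capped by the threshold and rounded to a fixed number of values. The number of possible views is then independent of the threshold. A factor between two equal views is a period. We erase most periods, which leaves an aperiodic skeleton of bounded size, and we repeat a few well-chosen ones to restore the costs. Each round makes one policy simpler, so only boundedly many constant factors are lost.

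This gives the following results:
\begin{itemize}
\item a normal form (Theorem~\ref{thm:nf}): any word can be replaced by an expression of bounded size with nested powers, preserving lower bounds on B-automata and upper bounds on max-plus automata up to a constant factor;
\item a computable description of the orders of magnitude that finitely many B-automata and max-plus automata can reach together (Theorem~\ref{thm:cone});
\item the best correction function between any two of these automata: it is eventually infinite or $\Theta(n^\alpha)$, with $\alpha$ rational and computable (Corollary~\ref{cor:corr});
\item the decidability of all comparisons between monomials in these functions up to a constant factor, including the big-O problem (Corollary~\ref{cor:bigo}).
\end{itemize}

\subsubsection*{Application example of the declassification policy.}
Fractional exponents arise on simple inputs. An ordered tree whose leaves are the letters of a word, all at a fixed depth, can be encoded by writing on each letter how many of its ancestors end there. Let a word carry two such trees, of heights $q$ and $p$. Let $f$ be the least number of children of an inner node in the first tree, and $g$ the greatest number of children in the second. A distance automaton computes $f$ by guessing a node, and a deterministic B-automaton with $p$ counters computes $g$. We have $f(w)^q\le|w|\le g(w)^p$. For $k=\lfloor n^{p/q}\rfloor$, the $k^q$ leaves of a full $k$-ary first tree also carry a second tree of degree at most $n$. Hence $\corr_{f,g}(n)=\Theta(n^{p/q})$. So every positive rational is an exponent, and Corollary~\ref{cor:corr} shows that there is no other unbounded finite behavior.

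\subsubsection*{Related work.}
Boundedness of distance automata was proved decidable by Hashiguchi~\cite{H82}; see also~\cite{S94}. Resets were added in~\cite{K05,BC06}, and domination for B-automata is due to Colcombet~\cite{C09,C13}. The closest earlier results are the three cases above~\cite{CD13,CDZ14,DPT25}. We cover all three in one setting, but we do not match the PSPACE upper bound of~\cite{DPT25}. Fractional growth of distance automata was first exhibited by Simon~\cite{S90b}.

Several ingredients are borrowed. From~\cite{HKMP24}, which also pairs bounded release with aperiodicity, we take terminology, though none of its theorems. Capping counters and then removing repetitions also appears in Rackoff's work on vector addition systems~\cite{R78}. Nested powers as witnesses go back to Hashiguchi~\cite{H90}, and linear constraints on their exponents are used in~\cite{CDZ14}. An induction on the number of separated runs occurs in~\cite{AAS26}. We use Simon's factorization forests~\cite{S90a} to control max-plus automata, as do~\cite{CDZ14,DPT25}. Apart from quantifier elimination for linear inequalities, this is the only external result in our proofs.

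\section{Declassifying policy for counters}\label{s:policy}
This section introduces policies and states the normal form. The proofs are in Appendices~\ref{a:decl}--\ref{a:nf}. We fix an alphabet and a set $Q$ of $N\ge1$ states.

\subsection{Counter Systems on Traces}
\subsubsection*{Syntax.}
A \emph{counter system} gives each letter a finite set of edges between states. It has one \emph{main} counter and $r\ge0$ \emph{resettable} counters. Each edge adds a nonnegative real to the main counter. On each resettable counter, it either adds a nonnegative real or resets the counter to zero.

A \emph{trace} is a sequence $w=c_0a_1c_1\cdots a_nc_n$ of letters $a_t$ and \emph{colors} $c_t$. Colors hold finite control information. The \emph{positions} of $w$ are $0,\dots,n$, and its \emph{steps} are the triples $(c_{t-1},a_t,c_t)$. Two traces can be concatenated when the last color of one is the first color of the other. A \emph{variant} of $w$ is a trace with the same first and last colors, all of whose steps are steps of $w$.

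We often \emph{record} information from a finite set by adding it to the color of each position. Forgetting it turns a variant of the enriched trace into a variant of the original. To \emph{pin} a position $t$ is to record whether each position is before, at, or after $t$. Every variant then has exactly one position with the color of $t$, and the steps on either side of it come from the same side of $t$.

\subsubsection*{Semantics.}
A \emph{vertex} is a pair of a position and a state. A \emph{run} is a path of vertices at consecutive positions that follows edges of the corresponding letters. It may consist of one vertex. Its \emph{cost} is the largest value reached by a counter when all counters start at zero. Thus
\begin{equation}\label{eq:cost}
\max(\cost(\rho),\cost(\rho'))\le\cost(\rho\rho')\le\cost(\rho)+\cost(\rho').
\end{equation}

For upper bounds, each letter $a$ also has a matrix $U(a)$, indexed by $Q\times Q$, with entries in $\R_{\ge0}\cup\{-\infty\}$. We write $U(w)$ for the max-plus product along $w$. Its \emph{support} $\varphi(w)\subseteq Q\times Q$ is the set of finite entries. Matrices are compared entrywise, and $C\cdot X$ multiplies every entry of $X$ by $C>0$.

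\subsection{Policies and Declassification}
\begin{definition}[Policy]
A \emph{policy} $T$ is a counter system together with a labeling of the pairs (color, state) as \emph{source}, \emph{target}, \emph{open} or \emph{ignored}. Vertices inherit these labels. A \emph{flow} is a run from a source to a target that visits no ignored vertex. The policy \emph{holds with threshold} $k>0$ on a trace if every flow costs at least $k$.

The \emph{width} of $T$ is the largest number of open states for one color, and $\rank(T)$ is its width plus its number of resettable counters.
\end{definition}

A policy is a quantitative form of noninterference: sources may reach targets, but not cheaply. When we assign labels position by position, we always record them, so that they also make sense on variants.

\begin{example}
Take one state, let the letter $a$ add $1$ to the main counter, and give $b$ no edge. Label a position as a source if a block of $a$'s starts there, as a target if one ends there, and as open otherwise. This policy has rank $1$. It holds with threshold $k$ exactly when every block of $a$'s has length at least $k$.
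\end{example}

\begin{definition}[Declassification]
Let $T$ hold with threshold $k$ on $w$, and let $v$ be a vertex that is not ignored. Let $h(v)$ be the minimum of $k$ and of the costs of the runs from a source to $v$ that avoid ignored vertices. For an integer $D\ge1$, put
\[
\declass_D(v)\triangleq\lfloor D\,h(v)/k\rfloor\in\{0,\dots,D\}.
\]
Given a list of policies, the \emph{$D$-view} of a position consists of its color and, for each policy, the values $\declass_D(v)$ of its open vertices there.
\end{definition}

With $\gamma$ colors and $p$ policies there are at most $\gamma(D+1)^{Np}$ views, whatever the thresholds are.

\subsection{Aperiodicity}
A set of positions is \emph{aperiodic} if their views are pairwise distinct, so it has bounded size. A factor between two positions with equal views is a \emph{period}. Erasing and repeating periods produces expressions of the following kind.

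\begin{definition}[Pattern]
A \emph{pattern} from color $c$ to color $c'$ is the empty trace (if $c=c'$), a step $(c,a,c')$, a concatenation of two patterns with matching colors, or a power $\pi^+$ of a pattern $\pi$ from $c$ to $c$ (if $c=c'$). Its \emph{size} is its number of nodes.

An \emph{exponent vector} $\bar m$ gives a positive integer to each power node. The trace $\pi(\bar m)$ repeats the body of each power exactly as often as its exponent says. An \emph{expansion} of $(\pi,\bar m)$ replaces each power of exponent $m$ by at least $m$ expansions of its body, not necessarily equal ones.
\end{definition}

We estimate max-plus powers as follows. View the support of a matrix $X$ as a directed graph. Let $X\pw m_{st}$ be the maximum, over the edges $(p,q)$ that lie on a walk from $s$ to $t$, of $mX_{pq}$ if the edge lies on a cycle and of $X_{pq}$ otherwise. The maximum of the empty set is $-\infty$. A walk uses fewer than $N$ edges outside cycles, so
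\begin{equation}\label{eq:power}
X^m\le N\cdot X\pw m .
\end{equation}
Define $\widehat U(\pi,\bar m)$ by using $U$ on steps and empty traces, the max-plus product on concatenations, and $X\mapsto X\pw m$ on powers. These operations are monotone, and multiplying all their arguments by $C$ multiplies the result by $C$.

\subsection{Properties of Declassifying Policies}
The \emph{weight} of a list of policies is the sum of the numbers $8^{\rank(T)}$ over its members.

\begin{theorem}[Normal form]\label{thm:nf}
There is a computable function $C=C(N,\gamma,\Phi)$ with the following property. Let $w$ be a trace with at most $\gamma$ colors, and let $T_1,\dots,T_p$ be policies of weight at most $\Phi$ that hold on $w$ with thresholds $k_1,\dots,k_p$. Then there are a pattern $\pi$ of size at most $C$ and an exponent vector $\bar m$ such that:
\begin{enumerate}
\item[(a)] $\pi$ is built from steps of $w$ and goes from its first color to its last;
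\item[(b)] each $T_i$ holds with threshold $k_i/C$ on every expansion of $(\pi,\bar m)$;
\item[(c)] $\widehat U(\pi,\bar m)\le C\cdot U(w)$.
\end{enumerate}
\end{theorem}

The proof is an induction on the weight. We cut $w$ into shortest segments that are expensive to cross for every policy. At the cuts, declassified values turn all open vertices into sources or targets, which makes the segments independent. Erasing periods leaves boundedly many segments. In each of them, some policy has a cheap run, and classifying the vertices of that run lowers its width.

It remains to keep the segment expensive to cross. We show that this expense is a sum of contributions from disjoint intervals, each guaranteed by policies of smaller rank. One interval is then repeated, inside nested periods chosen so that $U$ grows by only a constant factor.

\section{Application Example: Best Correction Functions}\label{s:app}

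\subsection{Cost Automata}
A \emph{B-automaton} is a counter system over a finite alphabet, with natural increments and with sets of initial and final states. Its value on a word is the least cost of an accepting run. Distance automata are the case $r=0$. A \emph{max-plus automaton} has natural weights on its transitions, and its value is the greatest total weight of an accepting run.

In both cases the value is defined on the regular language of accepted words. We compare automata on a given nonempty regular language $L$ on which all of them are defined. In particular, the supremum in $\corr_{f,g}$ ranges over $L$.

\subsection{Orders of Magnitude and their Properties}
Logarithms are in base $2$, and $\lg x\triangleq\log\max(1,x)$. A \emph{semilinear cone} is a subset of $\R^d$ defined by a Boolean combination of homogeneous linear inequalities with rational coefficients. By Fourier--Motzkin elimination, these sets are effectively closed under projection.

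\begin{theorem}[Orders of magnitude]\label{thm:cone}
Let each of $f_1,\dots,f_a,g_1,\dots,g_b$ be given by a B-automaton or a max-plus automaton defined on $L$. One can compute a semilinear cone $\K\subseteq\R^a\times\R^b$ and a constant $C>0$ such that:
\begin{enumerate}
\item[(i)] for every $w\in L$, the point $\big((\lg f_i(w)-C)_i,(\lg g_j(w)+C)_j\big)$ is in $\K$;
\item[(ii)] for every $(\bar y,\bar z)\in\K$, some $w\in L$ satisfies $\lg f_i(w)\ge y_i-C$ and $\lg g_j(w)\le z_j+C$ for all $i,j$.
\end{enumerate}
\end{theorem}

The same automaton may occur in both lists. The proof, in Appendix~\ref{a:cone}, uses the normal form twice. The first use reduces words to finitely many patterns. The second reduces the runs of a B-automaton on one pattern to finitely many patterns of runs, whose costs are maxima of polynomials in the exponents.

\begin{corollary}[Best correction]\label{cor:corr}
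Let each of $f$ and $g$ be given by a B-automaton or a max-plus automaton. Either $\corr_{f,g}(n)=\infty$ for all large $n$, or $\corr_{f,g}(n)=\Theta(n^\alpha)$ for a rational $\alpha\ge0$. The case and the exponent are computable.
\end{corollary}
\begin{proof}
Let $\alpha$ be the supremum of $\{0\}\cup\{y\mid(y,1)\in\K\}$. It is rational or infinite, and computable. If it is infinite, (ii) gives words on which $\lg g\le1+C$ and $f$ is unbounded. Otherwise (i) and scaling give $\lg f(w)\le C+\alpha(\lg g(w)+C)$, which is the upper bound. The lower bound is trivial for $\alpha=0$. For $\alpha>0$ and large $n$, apply (ii) to a point of $\K$ with $z=\log n-C$ and $y>\alpha z-1$.
\end{proof}

\begin{corollary}[Big-O]\label{cor:bigo}
For such automata and nonnegative rationals $\alpha_i,\beta_j$, it is decidable whether
\[
\prod_i(1+f_i(w))^{\alpha_i}=O\Big(\prod_j(1+g_j(w))^{\beta_j}\Big)\quad\text{on }L.
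\]
In particular, it is decidable whether $f\le cg+c$ on $L$ for some constant $c$.
\end{corollary}
\begin{proof}
If $\sum_i\alpha_iy_i\le\sum_j\beta_jz_j$ holds on $\K$, then (i) gives the estimate. If it fails at a point of $\K$, then (ii), applied to large multiples of that point, gives words on which the ratio is unbounded.
\end{proof}

The constant factor cannot be removed, since $f\le g$ is already undecidable for distance automata~\cite{K94}.

\section{Conclusion and Future Work}
Releasing capped and rounded distances, and then erasing or repeating periods, reduces every word to a pattern of bounded size at the price of a constant factor. This determines the best correction function between B-automata and max-plus automata, and decides their comparisons up to constant factors.

We have not tried to optimize the procedure, and the complexity of computing the exponent remains open. So does the case where $g$ is given by an S-automaton~\cite{C09}, the dual counter model. More generally, we do not know whether Corollary~\ref{cor:corr} holds for all functions defined in cost monadic logic.

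\begin{thebibliography}{99}
\bibitem{AAS26} S.~Almagor, G.~Arbel, S.~Sheinvald. Determinization of min-plus weighted automata is decidable. arXiv:2503.23826, 2025.
\bibitem{BC06} M.~Boja\'nczyk, T.~Colcombet. Bounds in $\omega$-regularity. \emph{LICS}, 2006.
\bibitem{C09} T.~Colcombet. The theory of stabilisation monoids and regular cost functions. \emph{ICALP}, 2009.
\bibitem{C13} T.~Colcombet. Regular cost functions, part I: logic and algebra over words. \emph{Log. Methods Comput. Sci.} 9(3), 2013.
\bibitem{CD13} T.~Colcombet, L.~Daviaud. Approximate comparison of distance automata. \emph{STACS}, 2013.
\bibitem{CDZ14} T.~Colcombet, L.~Daviaud, F.~Zuleger. Size-change abstraction and max-plus automata. \emph{MFCS}, 2014.
\bibitem{DPT25} L.~Daviaud, D.~Purser, M.~Tcheng. The big-O problem for max-plus automata is decidable (PSPACE-complete). \emph{Log. Methods Comput. Sci.} 21(3), 2025.
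\bibitem{HKMP24} E.~Hainry, B.~M. Kapron, J.-Y. Marion, R.~P\'echoux. Declassification policy for program complexity analysis. arXiv preprint, January 2024.
\bibitem{H82} K.~Hashiguchi. Limitedness theorem on finite automata with distance functions. \emph{J. Comput. Syst. Sci.} 24(2), 1982.
\bibitem{H90} K.~Hashiguchi. Improved limitedness theorems on finite automata with distance functions. \emph{Theor. Comput. Sci.} 72, 1990.
\bibitem{K05} D.~Kirsten. Distance desert automata and the star height problem. \emph{RAIRO Theor. Inform. Appl.} 39(3), 2005.
\bibitem{K94} D.~Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. \emph{Int. J. Algebra Comput.} 4(3), 1994.
\bibitem{R78} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.} 6, 1978.
\bibitem{S90a} I.~Simon. Factorization forests of finite height. \emph{Theor. Comput. Sci.} 72, 1990.
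\bibitem{S90b} I.~Simon. The nondeterministic complexity of a finite automaton. In \emph{Mots}, Herm\`es, 1990.
\bibitem{S94} I.~Simon. On semigroups of matrices over the tropical semiring. \emph{RAIRO Theor. Inform. Appl.} 28(3--4), 1994.
\end{thebibliography}

\appendix

\section{Proofs on Declassification}\label{a:decl}
A flow is \emph{tight} if its inner vertices are open. A position is \emph{closed} if it has no open vertex. To \emph{classify} an open vertex is to relabel it as a source or a target. This never increases the rank.

\begin{lemma}[Locality]\label{lem:loc}
\leavevmode
\begin{enumerate}
\item To check that a policy holds, it suffices to consider tight flows. A policy holds on a concatenation made at closed positions if and only if it holds on each part.
\item If $T'$ comes from $T$ by classifying vertices, then on every variant, $T$ holds with any threshold with which $T'$ holds.
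\item If $T$ holds with threshold $k$, then $h=0$ on sources and $h=k$ on targets. A run from $u$ to $v$ that avoids ignored vertices costs at least $h(v)-h(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A flow contains a tight one, from the last source before its first target to that target. By~\eqref{eq:cost} this one costs no more, and it cannot pass through a closed position. This proves 1. For 2, every flow of $T$ is a flow of $T'$. Item 3 follows from the definition of $h$ and~\eqref{eq:cost}.
\end{proof}

\begin{lemma}[Release]\label{lem:release}
Let $T$ hold with threshold $k$, and let two positions have the same $(N+1)$-view. Their open vertices can be classified, in the same way at both positions, so that the new policy holds with threshold $k/(N+1)$.
\end{lemma}
\begin{proof}
Put $\delta=k/(N+1)$. Some $i\in\{0,\dots,N\}$ is not among the declassified values at these positions. Make the vertices of value below $i$ sources and the others targets. Now every source has $h\le i\delta$ and every target has $h\ge(i+1)\delta$. Apply Lemma~\ref{lem:loc}(3).
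\end{proof}

\begin{lemma}[Cheap runs]\label{lem:cheap}
Let $T$ hold with threshold $(2q+1)\delta$. Let $\rho_1,\dots,\rho_q$ be runs of cost at most $\delta$ that avoid ignored vertices and occupy disjoint intervals of positions, from left to right. The open vertices of these runs can be classified so that the new policy holds with threshold $\delta$.
\end{lemma}
\begin{proof}
On $\rho_i$, find the first vertex with $h<(2i-1)\delta$. The open vertices before it become targets, and those from it onward become sources. If there is no such vertex, all become targets. The new targets on $\rho_i$ have $h\ge(2i-1)\delta$. By Lemma~\ref{lem:loc}(3), the new sources on $\rho_i$ have $h<2i\delta$.

Consider a flow of the new policy. If it starts at an old source, it goes from $h=0$ to $h\ge\delta$. If it ends at an old target, it goes from $h\le2q\delta$ to $h=(2q+1)\delta$. Otherwise it goes from a new source on some $\rho_i$ to a new target on some $\rho_j$. New targets precede new sources on each run, so $j>i$, and $h$ again increases by at least $\delta$.
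\end{proof}

\section{Proof of Accumulation}\label{a:acc}
Fix a trace and a policy $T$ with $r$ resettable counters and width $d\ge1$. An \emph{open run} is one whose vertices, including its ends, are all open for $T$. It runs \emph{across} an interval if it goes from the first position of the interval to the last. Intervals are \emph{non-overlapping} if no two share a step.

For a \emph{scale} $\tau>0$, let $\cost_\tau$ be the cost after dividing the increments of the main counter by $\tau$. For $a<b$, let $s_\tau[a,b]$ be the least $\cost_\tau$ of an open run across $[a,b]$, or $\infty$ if there is none. Put $s_\tau[a,a]=0$. This quantity grows with the interval and does not increase with $\tau$.

A \emph{$\tau$-piece} is an interval $[a,b]$ with $s_\tau[a,b-1]<1\le s_\tau[a,b]$. An interval is \emph{$q$-thin} at scale $\tau$ if its positions can be partitioned into at most $q$ intervals with $s_\tau<1$. Thus a union of $q$ consecutive $\tau$-pieces is $(q+1)$-thin.

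\begin{definition}
An interval $I$ is \emph{$\tau$-certified} if one of the following holds.
\begin{enumerate}
\item[(C1)] For some $q$, it is $q$-thin at scale $\tau$ and $s_\tau(I)\ge2q+1$.
\item[(C2)] It is the union of three consecutive $\tau$-pieces $I_1,I_2,I_3$, and there are
\begin{itemize}
\item an open run $\rho$ across $I_1$ and an open run $\rho'$ across $I_3$,
\item a set $E$, consisting either of all edges or of the edges that reset some counter $y$,
\end{itemize}
such that every open run from a vertex of $\rho$ to a vertex of $\rho'$ that uses an edge of $E$ within $I_2$ has $\cost_\tau\ge19$.
\end{enumerate}
\end{definition}

\begin{lemma}[Certification]\label{lem:cert}
Let $z$ be the factor on a $\tau$-certified interval. After recording information from a set whose size depends only on $N$, there are at most five policies, of rank less than $\rank(T)$, that hold on $z$ with threshold $1$ and have the following property. If they hold with threshold $\varepsilon\le1$ on a variant of $z$, then every open run across this variant has $\cost_\tau\ge\varepsilon/2$.
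\end{lemma}
\begin{proof}
Our policies use $\cost_\tau$ and ignore all vertices that are not open for $T$. The \emph{crossing policy} of an interval makes the remaining vertices sources at its first position, targets at its last, and open in between. It ignores all other positions.

In case (C1), pin the ends of $I$. Its crossing policy holds with threshold $2q+1$. Thinness gives at most $q$ open runs of cost less than $1$, on disjoint intervals, which meet every position that has an open vertex. Lemma~\ref{lem:cheap} gives a policy of width less than $d$ with threshold $1$. Every open run across a variant is a flow of this policy.

In case (C2), pin the ends of the three pieces and record $\rho$ and $\rho'$. Define five policies.
\begin{itemize}
\item $P_1$ is the crossing policy of $I_1$ with the vertices of $\rho$ ignored. Likewise, $P_3$ is that of $I_3$ with those of $\rho'$ ignored. Both have width less than $d$ and hold with threshold $1$.
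\item $P_2$ is used only if $E$ consists of the resets of $y$. It is the crossing policy of $I_2$ after deleting these edges and merging $y$ into the rescaled main counter, by adding their increments. It has $r-1$ resettable counters. The new cost of a run lies between $\cost_\tau$ and $2\,\cost_\tau$, so $P_2$ holds with threshold $1$.
\item The sources of $P_4$ are the vertices of $\rho$. Its targets are the vertices that no open run of $\cost_\tau<9$ reaches from $\rho$. Its other non-ignored vertices are open.
\item Symmetrically, the targets of $P_5$ are the vertices of $\rho'$, and its sources are the vertices from which no open run of $\cost_\tau<9$ reaches $\rho'$.
\end{itemize}
The policies $P_4$ and $P_5$ hold with threshold $9$, and $I$ is $4$-thin. Apply Lemma~\ref{lem:cheap} to each. The results hold with threshold $1$ and have width less than $d$, because at each position one of the at most $d$ non-ignored vertices is no longer open.

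Take an edge of $E$ within $I_2$ whose ends are open for $T$. It has $\cost_\tau\ge1$, or starts at a target of $P_4$, or ends at a source of $P_5$. Indeed, otherwise it would lie on an open run from $\rho$ to $\rho'$ of $\cost_\tau<9+1+9$. This is a property of the enriched steps, so it also holds in the middle part of every variant.

Now take an open run across a variant. If it avoids the recorded vertices of $\rho$, it contains a flow of $P_1$. If it avoids those of $\rho'$, it contains a flow of $P_3$. If it uses no edge of $E$ in the middle part, it contains a flow of $P_2$. In the remaining case, it contains an edge of $\cost_\tau\ge1$, a flow of $P_4$, or a flow of $P_5$. In every case its $\cost_\tau$ is at least $\varepsilon/2$.
\end{proof}

Put
\[
R=3(r+2),\qquad K_0=4R+3,\qquad K_1=(r+2)(19+K_0),\qquad K=10K_0+3K_1 .
\]

\begin{lemma}[Connection]\label{lem:gate}
Let $J$ be a union of $R$ consecutive $\tau$-pieces that contains no $\tau$-certified interval. For any open runs $\rho,\rho'$ across $J$, some open run from a vertex of $\rho$ to a vertex of $\rho'$ resets every resettable counter and has $\cost_\tau\le K_1$.
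\end{lemma}
\begin{proof}
Since (C1) fails for $J$, there is an open run $\eta$ across $J$ with $\cost_\tau<2R+3\le K_0$. Group the pieces into $r+2$ triples. The failure of (C2) gives open runs of $\cost_\tau<19$: one from $\rho$ to $\eta$ in the first triple, one from $\eta$ to $\eta$ resetting the $i$th counter in triple $i+1$ for each $i\le r$, and one from $\eta$ to $\rho'$ in the last triple. Join them along $\eta$ and use~\eqref{eq:cost}.
\end{proof}

\begin{lemma}[Accumulation]\label{lem:acc}
If $s_1[0,n]\ge K$, there are non-overlapping intervals $Z_i\subseteq[0,n]$ and scales $\tau_i$ such that each $Z_i$ is $\tau_i$-certified and $\sum_i\tau_i\ge1$.
\end{lemma}
\begin{proof}
Suppose that every such family has total scale less than $1$. In particular, no interval is $1$-certified. We build an open run across $[0,n]$ of cost less than $K$. We use only the scales $1,\frac12,\dots,\tau_{\min}$, where $\tau_{\min}\le1/n$ is a power of $\frac12$.

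For $t<n$, let $J_\tau(t)$ be the union of the first $R$ consecutive $\tau$-pieces starting at $t$, or $[t,n]$ if there are fewer. Each piece ends no later when $\tau$ decreases, so $J_{\tau/2}(t)\subseteq J_\tau(t)$. Starting at $t=0$, choose the least scale $\tau$ for which $J_\tau(t)$ contains no $\tau$-certified interval, and repeat from the end of $J_\tau(t)$. This cuts $[0,n]$ into intervals $J_1,\dots,J_\ell$ with scales $\tau_1,\dots,\tau_\ell$. If $\tau_j>\tau_{\min}$, then $J_j$ contains a $\tau_j/2$-certified interval. Hence
\[
\textstyle\sum_j\tau_j<2+\ell\,\tau_{\min}\le3 .
\]
If $\ell=1$, the failure of (C1) already gives the desired run. Assume $\ell\ge2$.

For $j<\ell$, let $\sigma_j$ be the least scale, at least $\max(\tau_j,\tau_{j+1})$, at which $J_j\cup J_{j+1}$ is not certified. This union is $(2R+1)$-thin at scale $\sigma_j$. As (C1) fails, some open run $\rho_j$ across it has $\cost_{\sigma_j}<K_0$. The $\sigma_j$ that equal $\max(\tau_j,\tau_{j+1})$ sum to less than $6$. For every other $j$, the union is $\sigma_j/2$-certified. The unions with even $j$ are non-overlapping, and so are those with odd $j$, so these other $\sigma_j$ sum to less than $4$. Thus $\sum_j\sigma_j<10$.

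For $1<j<\ell$, Lemma~\ref{lem:gate} gives a connection from $\rho_{j-1}$ to $\rho_j$ inside $J_j$. Follow $\rho_1$, the first connection, $\rho_2$, and so on, up to the end of $\rho_{\ell-1}$. This is an open run across $[0,n]$. Its main counter reaches at most $K_0\sum_j\sigma_j+K_1\sum_j\tau_j<K$. Every connection resets every other counter. So a stretch without a reset of a given counter lies within two consecutive connections and the part of one $\rho_j$ between them, or within one of the two end parts and its adjacent connection. That counter stays at most $K_0+2K_1<K$. This contradicts $s_1[0,n]\ge K$.
\end{proof}

\section{Proof of the Normal Form}\label{a:nf}
We prove Theorem~\ref{thm:nf} by induction on $\Phi$, for all $\gamma$ at once. In this appendix, we assume it for all weights less than $\Phi$, and $O(1)$ denotes a positive quantity bounded by a computable function of $N,\gamma,\Phi$. Each enrichment below multiplies the number of colors by $O(1)$.

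We use the factorization forest theorem~\cite{S90a}. \emph{Given a morphism from a free semigroup to a finite semigroup $S$, every nonempty word has a factorization tree of height at most $9|S|$ whose leaves are its letters, and in which each inner node either has two children or has children that all map to the same idempotent.}

\begin{lemma}[Pumping]\label{lem:pump}
Let $u$ be a trace with $O(1)$ colors, and let $T$ be a policy of positive width such that every open run across $u$ costs at least $K$. Let $\Li$ be a list of policies that hold on $u$ with given thresholds, such that the weight of $\Li$ plus $5\cdot8^{\rank(T)-1}$ is less than $\Phi$.

Then some $(\pi,\bar m)$ satisfies the conclusion of Theorem~\ref{thm:nf} for $u$ and $\Li$, with constant $O(1)$, and every run open for $T$ across an expansion costs at least $1/O(1)$.
\end{lemma}
\begin{proof}
Take the certified intervals of Lemma~\ref{lem:acc}. Regard them, and the single steps outside them, as letters. Apply the factorization forest theorem to the support morphism $\varphi$. The \emph{mass} of a node is the total scale of the certified intervals below it. The root has mass at least $1$, and the height is $O(1)$. It therefore suffices to prove the following claim, by induction on the height of a node, for all traces and lists as in the statement but without the assumption involving $K$.

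\emph{If a factor of $u$ is a node of mass $\sigma>0$, then some $(\pi,\bar m)$ satisfies the conclusion of Theorem~\ref{thm:nf} for $u$ and $\Li$, and every open run across an expansion has $\cost_\sigma\ge1/O(1)$.}

\emph{Leaves.} The node is a $\sigma$-certified interval. Pin its ends and add to $\Li$ the policies of Lemma~\ref{lem:cert}, with all positions outside the interval ignored. The weight is less than $\Phi$, so Theorem~\ref{thm:nf} applies. In every expansion, the part between the pins is a variant of the certified factor. Lemma~\ref{lem:cert} gives the claim.

\emph{Heavy children.} If $\sigma'\le\sigma$, then $\cost_\sigma\ge(\sigma'/\sigma)\cost_{\sigma'}$. So if a child has mass at least $\sigma/O(1)$, we use the claim for that child. This covers binary nodes.

\emph{Idempotent nodes.} Write $u=x_0v_1\cdots v_\ell\,y_0$, where the children $v_i$ have masses $\sigma_i$ and the same idempotent support $e$. Let $V=O(1)$ bound the number of $(N+1)$-views for $\Li$ on $u$. We may assume that every $\sigma_i$ is less than $\sigma/(2V+4)$.

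For $1<i<\ell$, let $i'\le\ell$ be the next index such that $v_i$ and $v_{i'}$ start at positions with the same view. Put $z_i=v_i\cdots v_{i'-1}$. At most $V+2$ indices have no $z_i$, and they carry less than half of the mass. So for one view, the set $I$ of indices with this view for which $z_i$ exists has mass at least $\sigma/(2V)$. The periods $z_i$, for $i\in I$, are non-overlapping.

Call $(p,q)\in e$ \emph{cyclic} if $(q,p)\in e$. Since $e$ is transitive, these are exactly the edges on cycles, and they satisfy $(p,p),(q,q)\in e$. Put $W=U(v_2\cdots v_{\ell-1})$. For cyclic $(p,q)$,
\[
U(z_i)_{pq}\le W_{pq}\qquad\text{and}\qquad\sum_{i\in I}U(z_i)_{pq}\le2W_{pq}.
\]
Indeed, a single walk can go optimally from $p$ to $q$ on every second period and return to $p$ in between. Define
\[
\omega_i=\frac1{|I|}+\sum_{(p,q)\text{ cyclic},\ W_{pq}>0}\frac{U(z_i)_{pq}}{W_{pq}} .
\]
Then $\sum_{i\in I}\omega_i\le2N^2+1$. So some $i\in I$ has $\sigma_i/\omega_i\ge\sigma/(2V(2N^2+1))$. With $z=z_i$ and $m=\lceil1/\omega_i\rceil$, we get
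\begin{equation}\label{eq:choice}
m\sigma_i\ge\sigma/O(1)\qquad\text{and}\qquad m\,U(z)_{pq}\le2W_{pq}\ \text{ for all cyclic }(p,q).
\end{equation}

Write $u=xzy$. By Lemma~\ref{lem:release}, close both ends of $z$ for every policy of $\Li$, and record the new labels. The two ends of $z$ still have the same color. For the new list, apply Theorem~\ref{thm:nf} to $x$ and to $y$, and apply the claim to $z$ with the node $v_i$. This gives patterns $\pi_x,\pi_y,\pi_z$ with their exponents. Take $\pi=\pi_x\,\pi_z^+\,\pi_y$, with exponent $m$ on the new power.

Property (a) is clear, and (b) follows from Lemma~\ref{lem:loc}(1,2). An open run across an expansion of $\pi$ crosses at least $m$ expansions of $\pi_z$, each with $\cost_{\sigma_i}\ge1/O(1)$. Either a resettable counter reaches $1/O(1)$ in one of them, or the main counter gains $\sigma_i/O(1)$ in each. By~\eqref{eq:choice}, the run has $\cost_\sigma\ge1/O(1)$.

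For (c), it suffices to show that the max-plus product of $U(x)$, $U(z)\pw m$ and $U(y)$ is at most $4\cdot U(u)$. Consider a finite term
\[
U(x)_{ss'}+U(z)\pw m_{s't'}+U(y)_{t't}.
\]
By transitivity, $(s',t')\in e=\varphi(z)$, so the first and third summands are each at most $U(u)_{st}$. The middle one comes from an edge $(p,q)$ of $e$ on a walk from $s'$ to $t'$. We have $\varphi(x)=\varphi(x_0v_1)=\varphi(x_0)e$ and $ee=e$. Hence $p$ is reachable from $s$ both over $x$ and over $x_0v_1$. Symmetrically, $t$ is reachable from $q$ both over $y$ and over $v_\ell y_0$. So $U(z)_{pq}\le U(u)_{st}$ and $W_{pq}\le U(u)_{st}$. By~\eqref{eq:choice}, the middle summand is at most $2U(u)_{st}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Let $w$ have length $n$. Record at each position the supports of the prefix ending there and of the suffix starting there. Put $\kappa_i=k_i/6$, and let $s^i$ be the function $s_1$ of Appendix~\ref{a:acc} for the policy $T_i$.

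\emph{Step 1: declassification.} Let $t_0=0$, and let $t_{l+1}$ be the least $t>t_l$ such that $s^i[t_l,t]\ge\kappa_i$ for all $i$, as long as there is one. These \emph{boundaries} cut $w$ into \emph{full} segments and a possibly empty \emph{remainder}. Obtain $T_i'$ from $T_i$ by classifying the open vertices at the boundaries: those with $\declass_2=0$ become sources, and the others become targets.

The policy $T_i'$ holds with threshold $\kappa_i$. If both ends of a tight flow are newly classified, the flow is a run open for $T_i$ across a full segment. Otherwise, the function $h$ of $T_i$ increases by at least $k_i/2$ along it.

\emph{Step 2: aperiodicity.} Record the new labels. Boundaries with equal $2$-views for $T_1,\dots,T_p$ have equal colors. Starting at $t_0$, jump to the last boundary with the same view, keep the segment that follows it, and repeat. The kept segments $u_1,\dots,u_\ell$ end with the remainder and start at an aperiodic set of boundaries. So $\ell=O(1)$, and $u_1\cdots u_\ell$ is a variant of $w$.

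Consider a finite term $\sum_lU(u_l)_{p_{l-1}p_l}$ of an entry of $U(u_1\cdots u_\ell)$. Each jump joins positions with equal recorded supports. By induction on $l$, the state $p_{l-1}$ is therefore reachable from $p_0$ over the prefix of $w$ that precedes $u_l$. Symmetrically, $p_\ell$ is reachable from $p_l$ over the suffix that follows $u_l$. So each summand is at most $U(w)_{p_0p_\ell}$, and $U(u_1\cdots u_\ell)\le\ell\cdot U(w)$.

The boundaries are closed for all $T'_i$. By Lemma~\ref{lem:loc}(1,2), it now suffices to prove the conclusion of the theorem for each kept segment and the list $T_1',\dots,T_p'$, and to concatenate the patterns.

\emph{Step 3: one segment.} A segment of length at most $1$ is its own pattern. If the list is empty, all segments are of this kind, which starts the induction. Let $u$ be a segment on $[a,b]$ with $b-a\ge2$. By the choice of the boundaries, some $j$ has $s^j[a,b-1]<\kappa_j$. Write $T,T',\kappa$ for $T_j,T'_j,\kappa_j$. The width of $T$ is positive. Pin $a$ and $b$.

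Let $T^{\rm left}$ agree with $T'$ at $a$ and with $T$ elsewhere on $u$, except that it ignores the open vertices at $b$. If $u$ is full, define $T^{\rm right}$ symmetrically. A flow of $T^{\rm left}$ goes from a vertex with $h<k_j/2$ to a target of $T$. A flow of $T^{\rm right}$ goes from a source of $T$ to a vertex with $h\ge k_j/2$. So both hold with threshold $k_j/2=3\kappa$. There is an open run of cost less than $\kappa$ across $[a+1,b-1]$. Lemma~\ref{lem:cheap}, with $q=1$, turns them into policies of smaller width than $T$ that hold with threshold $\kappa$. Let $\Li$ consist of these one or two policies and the $T_i'$ for $i\ne j$. As $2+5<8$, the weight of $\Li$ plus $5\cdot8^{\rank(T)-1}$ is less than $\Phi$.

Take a tight flow of $T'$ on a variant of $u$. If it ends at a target of $T$, it is a flow of $T^{\rm left}$. This is always the case if $u$ is the remainder. If $u$ is full and the flow starts at a source of $T$, it is a flow of $T^{\rm right}$. Otherwise it is a run open for $T$ across the variant.

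If $u$ is the remainder, we conclude by the induction hypothesis applied to $\Li$. If $u$ is full, then $s^j[a,b]\ge\kappa$. Multiply all increments of $T$ by $K/\kappa$ and apply Lemma~\ref{lem:pump}. On every expansion of the resulting pattern, the policies of $\Li$ hold up to a factor $O(1)$, and open runs across it have original cost at least $\kappa/O(1)$. Hence $T'$ holds with threshold $k_j/O(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cone}}\label{a:cone}
In this appendix, $O(1)$ denotes a bound computable from the given automata. By appending an end marker, we assume that $L$ does not contain the empty word.

\subsubsection*{Recording runs.}
We may assume that all $f_i$ are B-automata and all $g_j$ are max-plus automata. To see this, annotate each word of $L$ with an accepting run of every max-plus $f_i$ and of every B-automaton $g_j$. The annotated words form a regular language. The weight of the recorded run of $f_i$ is computed by a distance automaton, and it is at most $f_i$. The cost of the recorded run of $g_j$ is computed by a max-plus automaton, which guesses a counter and a stretch without a reset, and it is at least $g_j$. Equality holds throughout when the recorded runs are optimal. So (i) and (ii) for the annotated language imply (i) and (ii) for $L$.

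Let $Q$ be the disjoint union of all state sets, and let $U$ be the disjoint union of the $g_j$. Write $\widehat g_j(\pi,\bar m)$ for the largest entry of $\widehat U(\pi,\bar m)$ from an initial to a final state of $g_j$. Write $\Lambda_i(\pi,\bar m)$ for the least value of $f_i$ on an expansion of $(\pi,\bar m)$.

\begin{lemma}[Finitely many patterns]\label{lem:finite}
One can compute a finite set $\Pi$ of patterns, all of whose expansions spell words of $L$, such that:
\begin{enumerate}
\item for every $w\in L$, there are $\pi\in\Pi$ and $\bar m$ with $\Lambda_i(\pi,\bar m)\ge f_i(w)/O(1)$ and $\widehat g_j(\pi,\bar m)\le O(1)\,g_j(w)$ for all $i,j$;
\item for all $\pi\in\Pi$, all $\bar m$ and all $j$, we have $g_j(\pi(\bar m))\le O(1)\,\widehat g_j(\pi,\bar m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Color each position by the state of a deterministic automaton for $L$ and by a tag \emph{first}, \emph{inner} or \emph{last}. This gives a finite set of possible steps. For each $f_i(w)>0$, use the counter system of $f_i$ with the following labels. Initial states are sources at the first position, final states are targets at the last, the states of $f_i$ are open at inner positions, and everything else is ignored. This policy holds on a word with threshold $k$ exactly when $f_i\ge k$. Let $\Pi$ contain all patterns from the initial color to an accepting last color whose size is within the bound of Theorem~\ref{thm:nf}. That theorem gives 1, and~\eqref{eq:power} gives 2.
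\end{proof}

For a polynomial $P$ with natural coefficients, let $\widetilde P(\bar x)$ be the maximum of $0$ and of the linear forms $\bar e\cdot\bar x$, where $\bar e$ ranges over the exponents of its monomials. For positive integers $\bar m$,
\begin{equation}\label{eq:trop}
\widetilde P(\log\bar m)\le\lg P(\bar m)\le\widetilde P(\log\bar m)+O(1).
\end{equation}
We extend this notation to finite minima and maxima of polynomials.

The supports in the definition of $\widehat U(\pi,\bar m)$ do not depend on $\bar m$. Hence $\widehat g_j(\pi,\cdot)$ is a computable maximum of such polynomials. Let $u_{j,\pi}$ be the corresponding maximum of linear forms. The next lemma gives a similar description of $\Lambda_i$.

\begin{lemma}[Runs on a pattern]\label{lem:eval}
For each $\pi\in\Pi$ and each $i$, there are a function $\lambda_{i,\pi}$ on nonnegative real vectors and a constant $C_1$ such that:
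\begin{enumerate}
\item $\{(\bar x,y)\mid\bar x\ge0,\ \lambda_{i,\pi}(\bar x)\ge y\}$ is a semilinear cone, and this cone and $C_1$ are computable;
\item $\lg\Lambda_i(\pi,\bar m)\le\lambda_{i,\pi}(\log\bar m)+C_1$ for all $\bar m$;
\item $\lg\Lambda_i(\pi,\bar m)\ge\lambda_{i,\pi}(\bar x)-C_1$ whenever $\log m_l\ge x_l+C_1$ for all $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the expansions of $\pi$ with all exponents equal to $1$, so that each power is iterated any positive number of times. For each power node $l$, insert a symbol $\bullet_l$ after every iteration and a symbol $\#_l$ at the end of every occurrence of this power. Annotate the original letters with an accepting run of $f_i$. The resulting words $\xi$ form a regular language $L'$.

Let $\mu_l(\xi)\ge1$ be the least number of iterations in an occurrence of power $l$, and let $c(\xi)$ be the cost of the recorded run. Then
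\[
\Lambda_i(\pi,\bar m)=\min\{c(\xi)\mid\xi\in L',\ \mu_l(\xi)\ge m_l\text{ for all }l\}.
\]
Each $\mu_l$ is computed by a distance automaton, and $c$ by a max-plus automaton. Apply Lemma~\ref{lem:finite} to them. It gives a finite set $\Pi'$ such that every $\xi\in L'$ has some $\theta\in\Pi'$ and $\bar n$ with
\begin{equation}\label{eq:second}
\mu_l(\theta(\bar n))\ge\mu_l(\xi)/O(1)\ \text{ for all }l,\qquad c(\theta(\bar n))\le O(1)\,c(\xi).
\end{equation}
Removing the power nodes of exponent $1$ keeps $\theta$ in $\Pi'$, so we may assume that all entries of $\bar n$ are at least $2$.

For such $\bar n$, the value $\mu_l(\theta(\bar n))$ is a minimum, and $c(\theta(\bar n))$ a maximum, of computable polynomials in $\bar n$ with natural coefficients. Indeed, both are obtained from sums between separators: the symbols $\bullet_l$ up to each $\#_l$, or the increments of a counter between its resets. A subpattern without a separator has a polynomial total. A subpattern with a separator has a polynomial first sum, a polynomial last sum, and a finite set of polynomial middle sums. Concatenation preserves this description. A power multiplies the total by its exponent in the first case, and adds one middle sum, last plus first, in the second.

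Let $\widetilde\mu_{l,\theta}$ and $\widetilde c_\theta$ be the associated functions of~\eqref{eq:trop}, and put
\[
\lambda_{i,\pi}(\bar x)=\inf\{\widetilde c_\theta(\bar v)\mid\theta\in\Pi',\ \bar v\ge0,\ \widetilde\mu_{l,\theta}(\bar v)\ge x_l\text{ for all }l\}.
\]
Quantifier elimination gives 1.

For 3, take $\xi$ attaining $\Lambda_i(\pi,\bar m)$, and take $\theta,\bar n$ as in~\eqref{eq:second}. If $C_1$ is large enough, then $\bar v=\log\bar n$ satisfies the constraints for $\bar x$, and $\widetilde c_\theta(\bar v)\le\lg c(\xi)+C_1$. This also shows that $\lambda_{i,\pi}$ is finite.

For 2, take $\theta,\bar v$ within $1$ of the infimum for $\bar x=\log\bar m$, and put $n_t=\lceil2^{v_t}\rceil+1$. By~\eqref{eq:trop}, the word $\theta(\bar n)\in L'$ has $\mu_l\ge m_l$ for all $l$, and $\lg c(\theta(\bar n))\le\widetilde c_\theta(\bar v)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
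Let $\K$ be the set of $(\bar y,\bar z)$ for which there are $\pi\in\Pi$ and $\bar x\ge0$ with
\[
\lambda_{i,\pi}(\bar x)\ge y_i\ \text{ for all }i\qquad\text{and}\qquad u_{j,\pi}(\bar x)\le z_j\ \text{ for all }j.
\]
It is a computable semilinear cone.

For (i), take $\pi,\bar m$ from Lemma~\ref{lem:finite}(1) and put $\bar x=\log\bar m$. Lemma~\ref{lem:eval}(2) gives $\lambda_{i,\pi}(\bar x)\ge\lg f_i(w)-O(1)$, and~\eqref{eq:trop} gives $u_{j,\pi}(\bar x)\le\lg g_j(w)+O(1)$.

For (ii), take $\pi,\bar x$ witnessing $(\bar y,\bar z)\in\K$. Let $C_1$ be the largest of the constants of Lemma~\ref{lem:eval}, put $m_l=\lceil2^{x_l+C_1}\rceil$, and let $w=\pi(\bar m)\in L$. As $w$ is an expansion, Lemma~\ref{lem:eval}(3) gives $\lg f_i(w)\ge y_i-C_1$. Since $u_{j,\pi}$ is a maximum of linear forms, Lemma~\ref{lem:finite}(2) and~\eqref{eq:trop} give
\[
\lg g_j(w)\le u_{j,\pi}(\log\bar m)+O(1)\le z_j+O(1).\qedhere
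\]
\end{proof}

\end{document}
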